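\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\SL}{{\rm SL}}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakh}{\mathfrak h}
\newcommand{\fraks}{\mathfrak s}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title[Levi projections and semisimplification]
{Commuting Levi projections and semisimplification for Lie subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

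\begin{abstract}
Let $k$ be any field and let $\frakg$ be the Lie algebra of a connected reductive $k$-group $G$. Bate, B\"ohm, Martin, R\"ohrle and Voggesberger used the rational Hilbert--Mumford Theorem to show that the $k$-semisimplifications of a subalgebra of $\frakg$ lie in a single $\Ad(G(k))$-conjugacy class. We give a direct proof, in the same generality, from the fact that the projections onto two Levi subalgebras with a common maximal torus commute. It needs no geometric invariant theory and no reduction to minimal parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be a field, let $G$ be a connected reductive $k$-group and let $\frakh$ be a subalgebra of $\frakg=\Lie(G)$. If $\frakh$ lies in the Lie algebra of a parabolic $k$-subgroup $P$, then it can be projected to the Lie algebra of a Levi $k$-subgroup of $P$. The image is called a \emph{$k$-semisimplification} of $\frakh$ when it is $G$-completely reducible over $k$. The main theorem of Bate, B\"ohm, Martin, R\"ohrle and Voggesberger \cite[Thm.~5.8]{BBMRV} is a Jordan--H\"older theorem for this construction: all $k$-semisimplifications of $\frakh$ are conjugate under $G(k)$.

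We give a short proof of this result (Theorem~\ref{thm:main}). As in \cite{BBMRV}, the field may be imperfect and of any characteristic, $G$ need not be split, and $\frakh$ need not be defined over $k$. Given two semisimplifications, we arrange that the two Levi subgroups share a maximal torus. The two projections then commute, because each simply deletes some root components. On a completely reducible subalgebra a Levi projection acts as conjugation by a $k$-point. So both semisimplifications are conjugate to the image of $\frakh$ under the composite projection. The only rationality results needed are two textbook properties of parabolic subgroups (Proposition~\ref{prop:BT}).

We know of two earlier approaches to uniqueness. The proof in \cite{BBMRV} follows the one for subgroups by Bate, Martin and R\"ohrle \cite[Thm.~4.5]{BMR}. It replaces $\frakh$ by a generating tuple, translates complete reducibility into cocharacter-closedness of a $G(k)$-orbit \cite[Thm.~5.4]{spherical}, and then quotes the uniqueness statement in the rational Hilbert--Mumford Theorem of Bate, Herpel, Martin and R\"ohrle \cite[Thm.~1.3]{cochar}. We use neither theorem. The other approach, for groups, goes back to Serre \cite[Prop.~3.3]{serre}; see also Quast \cite[Prop.~2.15]{quast}. There one shows that two parabolic subgroups which are minimal subject to containing the given group have a common Levi subgroup, and one compares the projections onto it. The definition in \cite{BBMRV} allows non-minimal parabolic subgroups, so this route also requires a reduction to the minimal case. Our argument needs neither the common Levi subgroup nor the reduction.

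The individual ingredients are not new. Passing to a common maximal torus is the classical way to compare two parabolic subgroups \cite[\S 4]{BT}. Lemma~\ref{lem:commute} is the adjoint case of a lemma on limits along commuting cocharacters in \cite[\S 2.4]{cochar}, where it is part of the preparation for the rational Hilbert--Mumford Theorem. Lemma~\ref{lem:inner} is the observation behind one direction of the orbit criteria \cite[Thm.~5.9]{GIT}, \cite[Thm.~5.4]{spherical}. Our contribution is to notice that these two observations, each proved below in a few lines, already give the whole theorem.

We finish with two complements which play no part in that proof. Proposition~\ref{prop:exist} establishes the existence of $k$-semisimplifications, again without invariant theory. Example~\ref{ex:compat} shows that a separate assertion, \cite[Thm.~5.9]{BBMRV}, which compares semisimplification for subgroups and for their Lie algebras, needs an additional hypothesis.

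\section{Preliminaries}
\label{sec:prelims}

\subsection{Basic notation}
Our conventions are those of \cite{borel}. Algebraic groups are smooth and are identified with their points over an algebraic closure $\ovl{k}$ of $k$, and the prefix ``$k$-'' means ``defined over $k$''. We fix a connected reductive $k$-group $G$ with Lie algebra $\frakg$. Subalgebras of $\frakg$ are taken over $\ovl{k}$ and are not assumed to be $k$-defined. We abbreviate $\Ad(g)(x)$ to $g\cdot x$.

\subsection{Parabolic subgroups and Levi projections}
We write $R_u(P)$ for the unipotent radical of a parabolic subgroup $P$ of $G$; it is $k$-defined if $P$ is. The following facts are due to Borel and Tits \cite{BT}; see \cite[Props.~20.5 and 20.7]{borel}.

\begin{prop}
\label{prop:BT}
Let $P$ and $Q$ be parabolic $k$-subgroups of $G$.
\begin{itemize}
\item[(i)] The group $R_u(P)(k)$ acts transitively by conjugation on the Levi $k$-subgroups of $P$.
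\item[(ii)] There are Levi $k$-subgroups $L$ of $P$ and $M$ of $Q$ such that $L\cap M$ contains a $k$-defined maximal torus of $G$.
\end{itemize}
\end{prop}

\begin{rem}
\label{rem:descent}
We recall how these facts descend from $\ovl{k}$. For (i), the transporter in $R_u(P)$ from one Levi $k$-subgroup $L$ to another is a $k$-scheme. Over $\ovl{k}$ it is a coset of the scheme-theoretic normaliser of $L$ in $R_u(P)$. This normaliser centralises $L$, so it is trivial, a maximal torus being its own scheme-theoretic centraliser. Hence the transporter is a single $k$-point.

For (ii), the Bruhat decomposition shows that $P\cap Q$ contains a maximal torus of $G$. Comparing root spaces gives $\Lie(P\cap Q)=\Lie(P)\cap\Lie(Q)$. So $P\cap Q$ is $k$-defined, and it has a $k$-defined maximal torus $T$ \cite[Thm.~18.2]{borel}. Each of $P$ and $Q$ has a unique Levi subgroup containing $T$. It is generated by $T$ and a Galois-stable set of root groups, all defined over the separable closure of $k$, so it is $k$-defined.
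\end{rem}

Let $L$ be a Levi subgroup of $P$, so that $P=L\ltimes R_u(P)$, and let $\pi_L\colon P\to L$ be the projection. Its differential
$$
c_L\colon \Lie(P)\to\Lie(L)
$$
is the linear projection with kernel $\Lie(R_u(P))$. The parabolic subgroup involved will always be clear from the context. Let $u\in R_u(P)$ and $x\in\Lie(P)$. Then
\begin{equation}
\label{eqn:u}
c_L(u\cdot x)=c_L(x)
\qquad\text{and}\qquad
c_{uLu^{-1}}(x)=u\cdot c_L(x).
\end{equation}
The first identity is the differential of $\pi_L(upu^{-1})=\pi_L(p)$, $p\in P$. The second follows from the first, since $c_{uLu^{-1}}(x)=u\cdot c_L(u^{-1}\cdot x)$.

\begin{lem}
\label{lem:commute}
Let $P$ and $Q$ be parabolic subgroups of $G$ with Levi subgroups $L$ and $M$, respectively. Suppose that $L\cap M$ contains a maximal torus $T$ of $G$. Then $c_L$ and $c_M$ map $\Lie(P)\cap\Lie(Q)$ into itself, and they commute on this subspace.
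\end{lem}

\begin{proof}
The weight spaces of $T$ on $\frakg$ are $\Lie(T)$ and the root spaces. The Lie algebras of $L$, $R_u(P)$, $M$ and $R_u(Q)$ are sums of some of these weight spaces. Hence $\Lie(P)\cap\Lie(Q)$ is also such a sum, and on each of its summands each of $c_L$ and $c_M$ is either the identity or zero.
\end{proof}

\section{$G$-complete reducibility and $k$-semisimplification}
\label{sec:ss}

We begin with the two definitions. The first was made by McNinch \cite{mcninch} over $\ovl{k}$ and in \cite[Def.~5.3]{spherical} in general. The second is \cite[Def.~5.4]{BBMRV}.

\begin{defn}
\label{defn:cr}
A subalgebra $\fraks$ of $\frakg$ is \emph{$G$-completely reducible over $k$} ($G$-cr over $k$) if every parabolic $k$-subgroup of $G$ whose Lie algebra contains $\fraks$ has a Levi $k$-subgroup whose Lie algebra contains $\fraks$.
\end{defn}

This property is clearly preserved by $G(k)$-conjugation.

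\begin{defn}
\label{defn:ss}
Let $P$ be a parabolic $k$-subgroup of $G$, let $L$ be a Levi $k$-subgroup of $P$ and let $\frakh$ be a subalgebra of $\Lie(P)$. If $c_L(\frakh)$ is $G$-cr over $k$, then it is called a \emph{$k$-semisimplification} of $\frakh$, and $(P,L)$ is said to \emph{yield} it.
\end{defn}

\begin{lem}
\label{lem:inner}
Let $P$ be a parabolic $k$-subgroup of $G$ with Levi $k$-subgroup $L$, and let $\fraks\subseteq\Lie(P)$ be $G$-cr over $k$. Then there is $u\in R_u(P)(k)$ such that $c_L(x)=u\cdot x$ for all $x\in\fraks$.
\end{lem}

\begin{proof}
By Definition~\ref{defn:cr} and Proposition~\ref{prop:BT}(i), we have $u\cdot\fraks\subseteq\Lie(L)$ for some $u\in R_u(P)(k)$. For $x\in\fraks$, \eqref{eqn:u} gives $c_L(x)=c_L(u\cdot x)=u\cdot x$.
\end{proof}

We now prove the main theorem.

\begin{thm}
\label{thm:main}
Let $\frakh$ be a subalgebra of $\frakg$, and suppose that $(P,L)$ and $(Q,M)$ both yield $k$-semisimplifications of $\frakh$. Then there is $g\in G(k)$ such that $g\cdot c_L(x)=c_M(x)$ for all $x\in\frakh$. In particular, all $k$-semisimplifications of $\frakh$ are conjugate under $\Ad(G(k))$.
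\end{thm}

\begin{proof}
By Proposition~\ref{prop:BT}(i) and \eqref{eqn:u}, changing $L$ to another Levi $k$-subgroup of $P$ replaces $c_L$ by $\Ad(w)\circ c_L$ for some $w\in R_u(P)(k)$. This affects neither the hypothesis nor the conclusion, and the same goes for $M$. So by Proposition~\ref{prop:BT}(ii) we may assume that $L\cap M$ contains a maximal torus of $G$.

Since $\frakh\subseteq\Lie(P)\cap\Lie(Q)$, Lemma~\ref{lem:commute} shows that $c_L(\frakh)\subseteq\Lie(Q)$, that $c_M(\frakh)\subseteq\Lie(P)$, and that $c_Mc_L=c_Lc_M$ on $\frakh$. Both $c_L(\frakh)$ and $c_M(\frakh)$ are $G$-cr over $k$, so Lemma~\ref{lem:inner} provides $v\in R_u(Q)(k)$ and $u\in R_u(P)(k)$ with
$$
v\cdot c_L(x)=c_M(c_L(x))=c_L(c_M(x))=u\cdot c_M(x)
\qquad\text{for all } x\in\frakh.
$$
Take $g=u^{-1}v$.
\end{proof}

\begin{rems}
(i). The Lie bracket was never used, so $\frakh$ may be any subset of $\frakg$. Counting the two changes of Levi subgroup, the proof exhibits $g$ as a product of four elements of $R_u(P)(k)\cup R_u(Q)(k)$.

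(ii). It is noted in \cite[Def.~5.4]{BBMRV} that one may equivalently require $c_L(\frakh)$ to be $L$-cr over $k$. Our proof handles that formulation without appeal to the equivalence. Once $L$ and $M$ share a $k$-defined maximal torus, $L\cap Q$ is a parabolic $k$-subgroup of $L$ with Levi $k$-subgroup $L\cap M$. Its Lie algebra is $\Lie(L)\cap\Lie(Q)$, and its Levi projection is the restriction of $c_M$. So $v$ is obtained by applying Lemma~\ref{lem:inner} in $L$, and likewise $u$ by applying it in $M$.

(iii). The same proof gives the theorem for subgroups \cite[Thm.~4.5]{BMR} for connected $G$, on replacing $c_L$ and $c_M$ by $\pi_L$ and $\pi_M$. For the analogue of Lemma~\ref{lem:commute}, recall that $P\cap Q$ is generated by $T$ and the root groups it contains. On each of these subgroups, each of the homomorphisms $\pi_L$ and $\pi_M$ is either the identity or trivial.
\end{rems}

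\section{Existence and comparison with subgroups}
\label{sec:complements}

In \cite[Rem.~5.7]{BBMRV} the existence of $k$-semisimplifications is also deduced from the rational Hilbert--Mumford Theorem. One can instead use Serre's construction \cite[Prop.~3.3(a)]{serre}, which we verify directly for subalgebras.

\begin{prop}
\label{prop:exist}
Let $\frakh$ be a subalgebra of $\frakg$ and let $P$ be minimal among the parabolic $k$-subgroups of $G$ with $\frakh\subseteq\Lie(P)$. Then $(P,L)$ yields a $k$-semisimplification of $\frakh$ for every Levi $k$-subgroup $L$ of $P$.
\end{prop}

\begin{proof}
Put $U=R_u(P)$ and $\fraks=c_L(\frakh)$, and let $Q'$ be a parabolic $k$-subgroup with $\fraks\subseteq\Lie(Q')$. By Proposition~\ref{prop:BT} we can write $Q'=uQu^{-1}$, where $u\in U(k)$ and $Q$ has a Levi $k$-subgroup $M$ which shares a $k$-defined maximal torus $T$ with $L$. Then $u^{-1}\cdot\fraks\subseteq\Lie(P)\cap\Lie(Q)$, so \eqref{eqn:u} and Lemma~\ref{lem:commute} give
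$$
\fraks=c_L(u^{-1}\cdot\fraks)\subseteq\Lie(P)\cap\Lie(Q)=\Lie(P\cap Q).
$$
Hence $\frakh\subseteq\fraks+\Lie(U)\subseteq\Lie((P\cap Q)U)$. The $k$-subgroup $(P\cap Q)U$ of $P$ is parabolic in $G$ \cite[Prop.~14.22]{borel}, so it equals $P$ by minimality. Thus every root of $L$ with respect to $T$ is a root of $Q$. The roots of $L$ are closed under negation, so $L\subseteq M$.

Let $Q^-$ be the parabolic subgroup opposite to $Q$ with $Q\cap Q^-=M$. As a variety, $U$ is the direct product of its root groups taken in any order \cite[Prop.~14.4]{borel}. So multiplication
$$
(U\cap R_u(Q^-))\times(U\cap Q)\longrightarrow U
$$
is an isomorphism. Both factors are generated by Galois-stable sets of root groups, so they and the isomorphism are $k$-defined. Write $u=u_1u_2$ accordingly, with $u_1\in Q^-(k)$ and $u_2\in Q(k)$. Then $Q'=u_1Qu_1^{-1}$. Since $\fraks\subseteq\Lie(L)\subseteq\Lie(Q^-)$, we obtain
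$$
u_1^{-1}\cdot\fraks\subseteq\Lie(Q)\cap\Lie(Q^-)=\Lie(M).
$$
Therefore $u_1Mu_1^{-1}$ is a Levi $k$-subgroup of $Q'$ whose Lie algebra contains $\fraks$.
\end{proof}

For a subgroup $H$ of $G$, complete reducibility and $k$-semisimplifications $H'=\pi_L(H)$ are defined as in Definitions~\ref{defn:cr} and \ref{defn:ss}, with groups in place of Lie algebras. According to \cite[Thm.~5.9]{BBMRV}, $\Lie(H')$ is then a $k$-semisimplification of $\Lie(H)$. The proof uses the equality $\Lie(\pi_L(H))=c_L(\Lie(H))$, which holds only when $\pi_L\colon H\to H'$ is separable. Without such a hypothesis the conclusion can fail, as the subgroup from \cite[Ex.~4.2]{BBMRV} shows.

\begin{ex}
\label{ex:compat}
Let $k$ be algebraically closed of characteristic $2$ and let $G=\SL_3$. A subgroup or subalgebra acting semisimply on $k^3$ is $G$-cr over $k$, because every invariant flag has an invariant splitting. Let $H$ be the image of the adjoint representation
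$$
\rho\colon\SL_2\to G,\qquad
\begin{pmatrix} a&b\\ c&d\end{pmatrix}\mapsto
\begin{pmatrix} 1&ac&bd\\ 0&a^2&b^2\\ 0&c^2&d^2\end{pmatrix}.
$$
Let $P$ be the stabiliser of the first coordinate line and let $L$ be its block diagonal Levi subgroup. Then $H'=\pi_L(H)$ is the copy of $SL_2$ in the lower right block. It acts semisimply on $k^3$, so it is a $k$-semisimplification of $H$. Both $H$ and $H'$ have dimension $3$.

The image of $d\rho$ contains the matrix units $E_{12}$ and $E_{13}$, and $H$ contains the torus $\{\diag(1,t,t^{-1})\mid t\in k^*\}$. So $\Lie(H)$ has basis $E_{12}$, $E_{13}$, $\diag(0,1,1)$. Therefore $c_L(\Lie(H))$ is the line spanned by $\diag(0,1,1)$, which acts semisimply on $k^3$. By Theorem~\ref{thm:main}, every $k$-semisimplification of $\Lie(H)$ has dimension $1$. Hence $\Lie(H')$ is not one of them.
\end{ex}

\end{document}
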